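# The limit law and all finite moments of the Riesz energy of zeros of elliptic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** De la Torre and Marzo computed the expected Riesz $s$-energy of the zeros of a random elliptic polynomial for $s<4$. We determine the limit law of this energy for every real $s$, together with the asymptotics of all finite moments of its fluctuation. The limit is a weighted sum of chi-square variables for $s<-3$ and for $s=-2$. It is Gaussian for the other $s\in[-3,2]$, and stable of index $4/s$ for $s>2$. The two-term expansion of the mean describes the typical energy exactly when $|s|<4$.

## 1. Introduction

Let $P_N(z)=\sum_{n=0}^N a_n\binom Nn^{1/2}z^n$, where the $a_n$ are independent standard complex Gaussians. Let $x_1,\dots,x_N\in\mathbb S^2$ be the stereographic images of its zeros, and put
$$E_s=\sum_{i\ne j}|x_i-x_j|^{-s}\quad(s\neq0),\qquad E_0=-\sum_{i\ne j}\log|x_i-x_j| .$$

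### Previous results

Armentano, Beltrán and Shub [ABS] computed $\mathbb EE_0$. Feng and Zelditch [FZ] studied expected Riesz energies on Kähler manifolds. The main theorem of de la Torre and Marzo [TM] expands $\mathbb EE_s$ to all orders for $s<4$, which is the range where it is finite. For $s\ne0,2$ their expansion begins
$$\mathbb EE_s=I_sN^2+C(s)N^{1+s/2}+O(N^{s/2}),\tag{1.1}$$
where
$$I_s=\frac{2^{1-s}}{2-s},\qquad C(s)=2^{-s}\,\tfrac s2\left(1+\tfrac s2\right)\Gamma\left(1-\tfrac s2\right)\zeta\left(1-\tfrac s2\right).$$

Beyond the mean, the following is known.

* Michelen and Yakir [MY] proved that $\operatorname{Var}E_0\sim c_*N$ with $c_*>0$, and that $E_0$ satisfies a central limit theorem with convergence of moments. Their proof uses an identity special to the logarithm, which expresses $E_0$ through the values of $P_N'$ at the zeros.
* Since $E_{-2}=2N^2-2|\sum x_i|^2$, the limit law for $s=-2$ follows from the Sodin–Tsirelson theorem on linear statistics [ST].
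* Feng and Yao [FY] proved a Poisson limit for the smallest distances between zeros. These distances dominate $E_s$ when $s>4$.

A central limit theorem for energies of determinantal processes appears in [D], but the process considered here is not determinantal. To my knowledge, no limit law or variance asymptotic for $E_s$ has been given for $s\notin\{0,-2\}$.

### The new result

We first define two families of limit variables. For $s<-3$ or $s=-2$, let
$$G_s=\zeta(3)\sum_{\ell\ge1}b_\ell\big(\chi^2_{2\ell+1}-(2\ell+1)\big),\qquad b_\ell=I_s\,\ell^2(\ell+1)^2\frac{(s/2)_\ell}{(2-s/2)_\ell},$$
where the chi-square variables are independent and $(a)_\ell$ is the rising factorial. Since $b_\ell=O(\ell^{s+2})$, the series converges in $L^2$ for $s<-3$. For $s=-2$ it has one term.

Let $\Gamma_1<\Gamma_2<\cdots$ be a Poisson process of rate one on $(0,\infty)$. For $\beta>1/2$, let
$$S_\beta=\lim_{T\to\infty}\Big(\sum_{\Gamma_j\le T}\Gamma_j^{-\beta}-\Phi(T)\Big),\qquad \Phi(T)=\begin{cases}T^{1-\beta}/(1-\beta),&\beta\ne1,\\ \log T,&\beta=1.\end{cases}$$
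This is the classical series for a totally skewed stable variable of index $1/\beta$.

**Theorem.** *Let $s\in\mathbb R$, and let $\gamma$ be Euler's constant. Put*
$$A_N=\begin{cases}\mathbb EE_s,&s<4,\\[2pt] \frac{N^3}{64}\left(\log\frac N8+\frac13-2\gamma-24\zeta'(-1)\right),&s=4,\\[2pt] 0,&s>4.\end{cases}$$
*Then $(E_s-A_N)/B_N$ converges in law to $Z_s$, with $B_N$ and $Z_s$ as follows.*

| | range | $B_N$ | $Z_s$ |
|---|---|---|---|
| (a) | $s<-3$ or $s=-2$ | $N^{-1}$ | $G_s$ |
| (b) | $s=-3$ | $9\zeta(3)N^{-1}\sqrt{(\log N)/2}$ | $\mathcal N(0,1)$ |
| (c) | $-3<s<2,\ s\ne-2$ | $\sqrt{v_sN^{1+s}}$ | $\mathcal N(0,1)$ |
| (d) | $s=2$ | $\sqrt{(N^3\log N)/32}$ | $\mathcal N(0,1)$ |
| (e) | $s>2$ | $2(N^3/128)^{s/4}$ | $S_{s/4}$ |

*In (c), the limit $v_s=\lim N^{-1-s}\operatorname{Var}E_s$ exists and is finite. It satisfies $v_0\ge1/128$ and, for $s\ne0$,*
$$v_s\ge 2^{-2s-3}\Big[s(s+2)\big(2-2^{-1-s/2}\big)\Gamma\big(1-\tfrac s2\big)\zeta\big(-1-\tfrac s2\big)\Big]^2>0.\tag{1.2}$$
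*For every real $s$ and every $p>0$ with $ps<4$,*
$$\mathbb E|E_s-A_N|^p\sim B_N^p\,\mathbb E|Z_s|^p .\tag{1.3}$$
*If $ps\ge4$ and $N\geq 2$, then $\mathbb E|E_s|^p=\infty$.*

The scale $B_N$ is $o(N^{1+s/2})$ exactly when $|s|<4$, and every $Z_s$ is nondegenerate. Together with (1.1) this gives the following.

**Corollary.** *Let $s\ne0,2$. Then $(E_s-I_sN^2)/N^{1+s/2}$ converges in probability to a finite constant if and only if $|s|<4$. In that case the constant is $C(s)$.*

### Method

We split the kernel at distance about $N^{-1/2}$. The smooth long-range part is a quadratic form in $\log|P_N|$. The singular short-range part is controlled by correlation functions. To prove (1.2), we compute the limiting covariance of the energy with one element of the fourth Wiener chaos in closed form.

Several ideas come from earlier work. Passing from the zeros to $\log|P_N|$ is as in [ST]. Cumulants, clustering and divided differences are used as in [NS1, MY]. Almost-independence couplings and variance bounds by chaos projection appear in [NS2].

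## 2. Notation and correlation functions

Constants $c,C>0$ may depend on $s$ and on the order of a moment or cumulant, but not on $N$. Unless stated otherwise, $N$ is large. We write $X^\circ=X-\mathbb EX$, and $\kappa_m$ for the $m$-th cumulant. We use the method of cumulants and the usual approximation theorem for convergence in law [B, Theorem 3.2].

In each case of the Theorem we prove convergence in law, and boundedness of the $p$-th absolute moments of $(E_s-A_N)/B_N$ whenever $ps<4$. This condition on $p$ is open, so (1.3) then follows by uniform integrability.

Let $\sigma$ be the uniform probability measure on $\mathbb S^2$, and set
$$\mu=N\sigma,\qquad u(x,y)=\tfrac N4|x-y|^2,\qquad d=\sqrt u .$$
Distances and diameters refer to the metric $d$. For every $x$,
$$\int g(u(x,y))\,d\mu(y)=\int_0^Ng(u)\,du.\tag{2.1}$$
Consequently, for fixed $y_1$,
$$\int e^{-c\operatorname{diam}(y_1,\dots,y_n)^2}d\mu(y_2)\cdots d\mu(y_n)\le C.\tag{2.2}$$
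We also use the fact that $n$ points of diameter $R>0$ can be split into two nonempty groups at distance at least $R/n$.

Put $W(g)=\sum_{i\ne j}g(u(x_i,x_j))$ and $\nu=-s/2$. Let $k(u)=u^\nu$ for $s\ne0$, and $k(u)=-\frac12\log u$ for $s=0$. Then
$$E_s=(N/4)^{s/2}\,W(k),\tag{2.3}$$
up to a deterministic additive constant when $s=0$.

For $x$ with stereographic coordinate $z$, let $f(x)=P_N(z)(1+|z|^2)^{-N/2}$, and let $K(x,y)=\mathbb Ef(x)\overline{f(y)}$. We use these standard facts (see [HKPV]).

* The law of $|f|$ is rotation invariant.
* $|K(x,y)|^2=q(u):=(1-u/N)^N\le e^{-u}$, where $u=u(x,y)$.
* $(N+1)K$ is the reproducing kernel of $\mathcal H_N=\{R(z)(1+|z|^2)^{-N/2}:\deg R\le N\}\subset L^2(\sigma)$.
* If $\xi,\xi'$ are jointly complex Gaussian and standard, then $\mathbb E\log|\xi|^2=-\gamma$ and
$$\operatorname{Cov}(\log|\xi|^2,\log|\xi'|^2)=\operatorname{Li}_2\big(|\mathbb E\xi\overline{\xi'}|^2\big),\qquad \operatorname{Li}_2(x)=\sum_{j\ge1}\frac{x^j}{j^2}.\tag{2.4}$$

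Let $\rho_n$ be the $n$-point correlation function of the zeros with respect to $\mu$. We omit the index when it is clear.

**Lemma 1.** *Fix $n$.*

1. $\rho_n(y)\le C\prod_{i<j}\min(1,u(y_i,y_j))$.
2. *If $\{1,\dots,n\}=I\sqcup J$, then $|\rho(y)-\rho(y_I)\rho(y_J)|\le Ce^{-c\,d(y_I,y_J)^2}$.*
3. *$\rho_2(x,y)=\varrho_N(u(x,y))$, where $\varrho_N$ converges pointwise to a function $\varrho$. Uniformly in $N\ge2$ and $0<u\le1$,*
$$\varrho_N(u)=\tfrac12(1-1/N)^2u+O(u^2).$$

*Proof.* (1) Bounds of this kind are known [NS1, FY]; we include a short proof. Suppose the ratio of the two sides tends to infinity along a sequence of configurations with $N\to\infty$. After passing to a subsequence, the points form clusters of bounded diameter whose mutual distances tend to infinity.

For each cluster $A$, rotate one of its points to $0$. Let $F_A(z)$ be the correspondingly transformed polynomial, evaluated at $z/\sqrt N$. We may assume that the coordinates $z_i$ of the points of $A$ converge. Locally uniformly, the covariance of $F_A$ tends to $e^{z\bar w}$. The covariances between different $F_A$ tend to $0$, because $|K|^2\le e^{-u}$.

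In these coordinates $\mu$ has density $(1+o(1))/\pi$, and $u(y_i,y_j)\sim|z_i-z_j|^2$ within a cluster. The Kac–Rice formula [HKPV, Corollary 3.4.2] gives
$$\rho_n(y)\sim\frac{\mathbb E\big[\prod_A\prod_{i\in A}|F_A'(z_i)|^2\ \big|\ \text{all }F_A(z_i)=0\big]}{\det\operatorname{Cov}\big((F_A(z_i))_{A,i}\big)}.$$
For a cluster with coordinates $z_A=(z_1,\dots,z_r)$, take the divided differences $F_A[z_1],\dots,F_A[z_1,\dots,z_r]$. Let $\mathbf D$ be the vector of these over all clusters, and let $\Pi=\prod_A\prod_{i<j\in A}|z_i-z_j|^2$.

The denominator equals $\Pi\det\operatorname{Cov}\mathbf D$. On $\{\mathbf D=0\}$ we have $F_A'(z_i)=F_A[z_A,z_i]\prod_{j\in A\setminus\{i\}}(z_i-z_j)$. The variables $F_A[z_A,z_i]$ have bounded variances by Cauchy's formula, and conditioning does not increase these variances. So the numerator is at most $C\Pi^2$.

Finally, $\operatorname{Cov}\mathbf D$ converges to a block diagonal matrix. Each block is the covariance of successive divided differences of $\sum a_jz^j/\sqrt{j!}$. These functionals are linearly independent on polynomials, even when nodes coincide, so each block is nonsingular. Hence $\rho_n\le C\Pi$ along the subsequence, a contradiction.

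(2) Theorem 1.3 of [MY] states that the intensities with respect to Lebesgue measure on $\mathbb C$ factor up to an error $CN^ne^{-c\,d(y_I,y_J)^2}$, provided $d(y_I,y_J)$ exceeds a constant depending on $n$. Rotate the points into a disc of $\mathbb C$ whose radius depends only on $n$. There the density of $\mu$ is comparable to $N$, which gives (2) for such distances. For smaller distances use (1).

(3) Put $r=1-u/N$. In our normalization, the explicit two-point function in [TM, §2] reads
$$\varrho_N(u)=\frac{(1-r^N-ur^{N-1})^2+r^{N-2}(1-r^N-u)^2}{(1-r^N)^3}.$$
Pointwise convergence is clear. For $u\le1$, the two expressions being squared are $\pm\frac12(1-1/N)u^2+O(u^3)$. Also $r^{N-2}=1+O(u)$ and $u/2\le1-r^N=u+O(u^2)$. ∎

If $ps\ge4$, then $E_s^p\ge N^{-2}E_{ps}$, and $\mathbb EE_{ps}=\infty$ by Lemma 1(3). This proves the last sentence of the Theorem.

## 3. Short-range sums

**Lemma 2.** *Let $g$ be bounded and supported in $(0,2]$, and put $J(g)=\int|g(u)|u^{1/2}du$. For $m\ge2$,*
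$$\kappa_m\big(\tfrac12W(g)\big)=\frac N2\int g^m\varrho_N\,du+O\big(N\|g\|_\infty^{m-2}J(g)^2\big).$$
*For $m=2$, boundedness may be replaced by $\int g^2u\,du<\infty$. In all cases $J(g)^2\le2\int g^2u\,du$.*

*Proof.* The last inequality is Cauchy–Schwarz.

Expand $W(g)^m$ and group the terms according to which of the $2m$ indices coincide. Each pattern is a multigraph $\tau$ with $m$ labelled oriented edges, no loops and no isolated vertices. Write $u_e$ for the value of $u$ on the edge $e$. Then
$$\mathbb EW(g)^m=\sum_\tau\int\prod_eg(u_e)\,\rho(y)\,d\mu^{\otimes}(y),\tag{3.1}$$
with one variable for each vertex. The moment–cumulant formula gives the same expression for $\kappa_m(W(g))$, with $\rho$ replaced by
$$D_\tau(y)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\rho(y_B).$$
Here $\pi$ runs over partitions of the set of connected components of $\tau$, and $y_B$ lists the vertices of the components in $B$.

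There are $2^{m-1}$ patterns with two vertices, and each contributes $N\int g^m\varrho_N$. After division by $2^m$, they give the main term.

Any other $\tau$ has two edges $e,e'$ with different sets of endpoints. In each product defining $D_\tau$, both ends of an edge occur in the same factor. So Lemma 1(1) gives $|D_\tau|\le Cu_eu_{e'}$.

On the support of the integrand we also have $|D_\tau|\le Ce^{-c\operatorname{diam}(y)^2}$. To see this, suppose the diameter is large, and split the vertices into two groups at distance at least $\operatorname{diam}(y)/(2m)>\sqrt2$. No edge joins the groups. If every $\rho(y_B)$ factored across the two groups, then $D_\tau$ would vanish, by the algebraic identity that makes mixed cumulants of independent families vanish. Lemma 1(1) and (2) bound the error in this factorization.

Taking the geometric mean of the two bounds gives
$$|D_\tau|\le C(u_eu_{e'})^{1/2}e^{-c\operatorname{diam}(y)^2}.$$
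Bound $g$ by $\|g\|_\infty$ on the other $m-2$ edges. Choose an endpoint of $e$ outside $e'$ and an endpoint of $e'$ outside $e$. Drop these two vertices from the diameter and integrate over them, which gives $J(g)^2$. By (2.2), the remaining vertices contribute $O(N)$.

For $m=2$ all the integrals converge absolutely when $\int g^2u\,du<\infty$, so boundedness is not needed. ∎

For the closest pairs the natural variable is $t=Nu^2/8$. Put $t_{ij}=N^3|x_i-x_j|^4/128$. By (2.1),
$$\mathbb E\sum_{i<j}\phi(t_{ij})=\int_0^\infty\phi(t)\lambda_N(t)\,dt,\qquad \lambda_N(t)=\frac{2\varrho_N(u)}u\mathbf 1_{u\le N},\quad u=\sqrt{8t/N}.$$
Lemma 1 gives, for all $t>0$,
$$\lambda_N(t)\le C,\qquad\lambda_N(t)=1+O\big(N^{-1}+\sqrt{t/N}\big).\tag{3.2}$$

**Lemma 3.** *Let $R_\beta=\sum_{i<j}t_{ij}^{-\beta}\mathbf 1_{t_{ij}\le1}$. If $\beta,p>0$ and $\beta p<1$, then $\mathbb ER_\beta^p\le C$.*

*Proof.* Take an integer $n\ge p$. Then $R_\beta^p\le R_0^nR_{\beta p}$, by Hölder's inequality if $p\ge1$ and by subadditivity if $p<1$. Expand $\mathbb E[R_0^nR_{\beta p}]$ as in (3.1).

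In each graph choose a spanning forest containing the edge with weight $t^{-\beta p}$. Bound $\rho$ by $C\prod u_e$, with the product over the forest, and drop the indicators of the other edges. Since $u\,du=4\,dt/N$, each edge of the forest contributes $O(1/N)$. Each component contributes a factor $N$ and contains at least one edge of the forest. ∎

## 4. Smooth kernels

Let $V(x)=\log|f(x)|^2+\gamma$. This is a centred field whose one-point law is fixed and has all moments. Let $c_n(y_1,\dots,y_n)$ be the joint cumulant of $V(y_1),\dots,V(y_n)$. By (2.4), $c_2=\operatorname{Li}_2(q)$, so
$$\int c_2(x,y)\,d\mu(y)=\sum_{j\ge1}\frac{N}{j^2(jN+1)}=\zeta(3)+O(1/N).\tag{4.1}$$

**Lemma 4.** $|c_n(y)|\le Ce^{-c\operatorname{diam}(y)^2}$.

*Proof.* By Hölder's inequality $c_n$ is bounded, so assume the diameter is positive. Split the points into groups $y_I,y_J$ at distance $R\ge\operatorname{diam}(y)/n$. Let $U=\{x:d(x,y_I)<R/2\}$.

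By the reproducing property we may write $f(x)=\sqrt{N+1}\int K(x,y)\,\mathcal W(dy)$, where $\mathcal W$ is complex white noise on $(\mathbb S^2,\sigma)$. Let $\mathcal W'$ be an independent copy. Define $f_I$ by using $\mathcal W$ on $U$ and $\mathcal W'$ off $U$. Define $f_J$ by using $\mathcal W'$ on $U$ and $\mathcal W$ off $U$. Then $f_I$ and $f_J$ are independent, and each has the law of $f$. For $i\in I$,
$$\mathbb E|f(y_i)-f_I(y_i)|^2\le\frac{2(N+1)}N\int_{R^2/4}^\infty e^{-u}du\le4e^{-R^2/4},$$
and the same holds for $J$.

For standard complex Gaussians $\xi,\xi'$ we have
$$\big|\log|\xi|-\log|\xi'|\big|\le2n\left(\frac{|\xi-\xi'|}{\min(|\xi|,|\xi'|)}\right)^{1/(2n)}.$$
Since $\mathbb E|\xi|^{-1}<\infty$, Cauchy–Schwarz bounds the $n$-th moment of the left side by $C(\mathbb E|\xi-\xi'|)^{1/2}$.

Now replace $f$ by $f_I$ at $y_I$ and by $f_J$ at $y_J$. By multilinearity and Hölder's inequality, the cumulant changes by at most $Ce^{-cR^2}$. The new cumulant is zero by independence. ∎

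The spherical Laplacian acts on functions of $u$ by $\Delta_xg(u(x,y))=N(L_Ng)(u(x,y))$, where
$$L_Ng=\big(u(1-u/N)g'\big)' .$$
We write $Lg=(ug')'$ for the limiting operator.

The function $V(x)-\sum_i\log|x-x_i|^2$ is constant in $x$. Green's formula therefore gives, for smooth $\phi$,
$$\sum_i\phi(x_i)-\int\phi\,d\mu=\int V\,\Delta\phi\,d\sigma.\tag{4.2}$$
Apply this in both variables and use (2.1). For $g\in C^\infty[0,N]$ we obtain
$$W(g)=N\int_0^Ng\,du-Ng(0)+Q(L_N^2g),\tag{4.3}$$
where
$$Q(h)=\iint h(u(x,y))V(x)V(y)\,d\mu(x)\,d\mu(y).$$
In the next lemma, norms are taken on $[0,N]$, and $w_a(u)=(1+u)^{-a}$.

**Lemma 5.**

1. $\operatorname{Var}Q(h)\le CN\|h\|_2^2$.
2. *If $h_N\mathbf 1_{[0,N]}$ converges in $L^2(0,\infty)$, then $N^{-1}\operatorname{Var}Q(h_N)$ converges.*
3. *If $|h|\le w_a$ with $0\le a<1$, then $|\kappa_m(Q(h))|\le C\|w_a\|_2^2\,N^{1+(1-a)(m-2)}$ for $m\ge2$.*
4. $\operatorname{Var}Q(w_{1/2})=2\zeta(3)^2N\log N+O(N)$.

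*Proof.* Write $u_{ij}=u(y_i,y_j)$. Since $V$ is centred,
$$\operatorname{Var}Q(h)=\int h(u_{12})h(u_{34})\big[2c_2(y_1,y_3)c_2(y_2,y_4)+c_4(y)\big]\,d\mu^{\otimes4}.\tag{4.4}$$

(1) Use $2|h(u_{12})h(u_{34})|\le h(u_{12})^2+h(u_{34})^2$ and Lemma 4.

(2) By (1), it suffices to treat a fixed continuous $h$ with compact support. The integrand of (4.4) is then $O(e^{-c\operatorname{diam}(y)^2})$. By rotation invariance, dividing by $N$ amounts to fixing $y_1$ at $z=0$. Give $y_j$ the coordinate $z_j/\sqrt N$.

Then $u_{ij}\to|z_i-z_j|^2$, the density of $\mu$ tends to $1/\pi$, and the Gaussian vector $(f(y_j))_j$ converges in law. The cumulants converge by uniform integrability. Bounded convergence applies on bounded sets of $(z_j)$. The contribution of the complement of a large bounded set is uniformly small, by (2.2).

(3) The Leonov–Shiryaev formula for cumulants of products [LS] gives
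$$\kappa_m(Q(h))=\sum_\pi\int\prod_{i=1}^mh(u_{2i-1,2i})\prod_{B\in\pi}c_{|B|}(y_B)\,d\mu^{\otimes2m}.$$
Here $\pi$ runs over the partitions of $\{1,\dots,2m\}$ without singletons for which the following multigraph is connected: its vertices are the blocks, and its edges are the $m$ pairs $\{2i-1,2i\}$.

Choose one representative variable in each block. The triangle inequality gives
$$w_a(u(x,y))\le Cw_a(u(x',y'))\,(1+u(x,x'))\,(1+u(y,y')).$$
Use this to move the ends of each edge to the representatives. Then integrate out the other variables with Lemma 4. What remains is at most a constant times the integral of $\prod_ew_a(u_e)$, with one variable for each block.

If $|\pi|\le m-1$, keep a spanning tree and bound the other factors by $1$. The integral is at most $N\|w_a\|_1^{|\pi|-1}\le CN\|w_a\|_1^{m-2}$.

If $|\pi|=m$, the multigraph is a cycle. The integral is then $\operatorname{tr}\mathcal A^m$, where $\mathcal A$ is the operator on $L^2(\mu)$ with kernel $w_a(u(x,y))$. We have
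$$\operatorname{tr}\mathcal A^m\le\|\mathcal A\|_{HS}^2\|\mathcal A\|^{m-2}\le N\|w_a\|_2^2\|w_a\|_1^{m-2}.$$
Since $\|w_a\|_1\le CN^{1-a}$ and $\|w_a\|_2\ge c$, part (3) follows.

(4) Write $w_{ij}=w_{1/2}(u_{ij})$ and $D=d(y_1,y_3)+d(y_2,y_4)$. The $c_4$ term in (4.4) is $O(N)$. The function $d\mapsto\sqrt{1+d^2}$ is $1$-Lipschitz, so
$$|w_{12}-w_{34}|\le Dw_{12}w_{34}\le D(1+D)w_{12}^2 .$$
Hence replacing $w_{34}$ by $w_{12}$ in the other term costs $O(N\int_0^\infty(1+u)^{-3/2}du)=O(N)$. By (4.1), what remains equals $2N(\zeta(3)+O(1/N))^2\log(1+N)$. ∎

## 5. The range $s<2$

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\delta\le1$ put
$$k_{<\delta}(u)=k(u)\chi(u/\delta),\qquad k_{>\delta}=k-k_{<\delta},\qquad h_{N,\delta}=L_N^2k_{>\delta}.$$
By (4.3), $W(k_{>\delta})^\circ=Q(h_{N,\delta})^\circ$. For $u\ge2\delta$, direct differentiation gives
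$$h_{N,\delta}(u)=\nu^2(\nu-1)^2u^{\nu-2}-\frac{2\nu^4}Nu^{\nu-1}+\frac{\nu^2(\nu+1)^2}{N^2}u^\nu .\tag{5.1}$$
This also holds for $s=0$, where both sides vanish. On $[0,2]$, $h_{N,\delta}\to L^2k_{>\delta}$ uniformly. Therefore
$$|h_{N,\delta}(u)|\le C_\delta(1+u)^{\nu-2}\qquad(0\le u\le N).\tag{5.2}$$

**Proposition 6.**

1. *Let $s>-3$ and fix $\delta$. Then $N^{-1/2}W(k_{>\delta})^\circ$ converges, in law and with all moments, to $\mathcal N(0,\mathcal V_\delta)$ for some $\mathcal V_\delta\ge0$.*
2. *Let $s<2$. Then $\operatorname{Var}W(k_{<\delta})\le CN\int_0^{2\delta}k^2u\,du<\infty$. Moreover $N^{-1/2}W(k_{<1})^\circ$ is bounded in $L^p$ whenever $ps<4$.*

*Proof.* (1) Here $\nu<3/2$. By (5.2) and dominated convergence, $h_{N,\delta}\mathbf 1_{[0,N]}$ converges in $L^2(0,\infty)$. So the normalized variance converges by Lemma 5(2). Lemma 5(3) with $a=\min(2-\nu,3/4)>1/2$ gives $\kappa_m(W(k_{>\delta}))=o(N^{m/2})$ for $m\ge3$.

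(2) The variance bound follows from Lemma 2 and $\varrho_N(u)\le Cu$.

For the second claim we may assume $p\ge2$. Choose $\beta$ with $\max(s,0)/4<\beta<1/p$. On $(0,2]$,
$$N^{-1/2}|k(u)|\le CN^{-1/2}u^{-2\beta}\le Ct^{-\beta}.$$
So the pairs with $t\le1$ contribute at most $CR_\beta$, which is bounded in $L^p$ by Lemma 3. The remaining kernel $g=N^{-1/2}k_{<1}\mathbf 1_{t>1}$ satisfies $\|g\|_\infty\le C$ and $N\int g^2u\,du\le C$. By Lemma 2, each cumulant of $W(g)^\circ$ is bounded, and hence so is each moment. ∎

### Proof of (c), except for the lower bounds on $v_s$

By Proposition 6(2), $N^{-1/2}W(k_{<\delta})^\circ\to0$ in $L^2$ as $\delta\to0$, uniformly in large $N$. With Proposition 6(1), this shows that the limits
$$\mathcal V:=\lim_{N\to\infty}N^{-1}\operatorname{Var}W(k)=\lim_{\delta\to0}\mathcal V_\delta\tag{5.3}$$
exist, are finite and agree. It also shows that $N^{-1/2}W(k)^\circ\to\mathcal N(0,\mathcal V)$ in law. Taking $\delta=1$ gives the moment bounds. By (2.3), $v_s=4^{-s}\mathcal V$. The lower bounds are proved in Section 6.

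### Proof of (b)

Here $\nu=3/2$. By (5.1), $h_{N,1}-\frac9{16}w_{1/2}$ is bounded in $L^2[0,N]$. Lemma 5(1) and (4) then give
$$\operatorname{Var}W(k_{>1})\sim\tfrac{81}{128}\zeta(3)^2N\log N.$$
For $m\ge3$, Lemma 5(3) with $a=1/2$ gives
$$\kappa_m(W(k_{>1}))=O(N^{m/2}\log N)=o\big((N\log N)^{m/2}\big).$$
So $W(k_{>1})$ is asymptotically normal with all moments. By Proposition 6(2), $W(k_{<1})^\circ$ is $O(\sqrt N)$ in every $L^p$, and is therefore negligible. Multiplying the variance by $(N/4)^{-3}$ gives $B_N^2=\frac{81}2\zeta(3)^2N^{-2}\log N$.

### Proof of (a)

Let $Y_{\ell j}$, $1\le j\le2\ell+1$, be real spherical harmonics of degree $\ell$, orthonormal in $L^2(\sigma)$. Let $\mathsf P_\ell$ be the Legendre polynomials. Rodrigues' formula and the addition theorem give the classical expansion
$$|x-y|^{-s}=\sum_{\ell\ge0}\alpha_\ell\sum_jY_{\ell j}(x)Y_{\ell j}(y),\qquad \alpha_\ell=4^\nu\int_0^1r^\nu\mathsf P_\ell(1-2r)\,dr=I_s\frac{(s/2)_\ell}{(2-s/2)_\ell}.$$
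It converges uniformly, since $s<0$ and $\alpha_\ell=O(\ell^{s-2})$. The kernel vanishes on the diagonal, so (4.2) gives
$$N(E_s-I_sN^2)=\sum_{\ell\ge1}b_\ell\sum_j\xi_{\ell j}^2,\qquad\xi_{\ell j}=N^{-1/2}\int VY_{\ell j}\,d\mu.\tag{5.4}$$
By Lemma 4, joint cumulants of order $n\geq2$ of the $\xi_{\ell j}$ are $O(N^{1-n/2})$. By Lemma 4 and (4.1), the kernel $Nc_2/\zeta(3)$ is an approximate identity with respect to $\sigma$. So any finite family of the $\xi_{\ell j}$ converges, with all moments, to independent $\mathcal N(0,\zeta(3))$ variables. This settles $s=-2$.

Let $s<-3$. The part of (5.4) with $n<\ell\le n'$ equals $N^{-1}Q(h)$, where
$$h(u)=\sum_{n<\ell\le n'}(2\ell+1)b_\ell\,\mathsf P_\ell(1-2u/N),\qquad\|h\|_2^2=N\sum_{n<\ell\le n'}(2\ell+1)b_\ell^2.$$
Apply Lemma 5(1) and let $n'\to\infty$, using the uniform convergence of the expansion. The part with $\ell>n$ has variance at most $C\sum_{\ell>n}\ell^{2s+5}$. This tends to $0$ as $n\to\infty$, uniformly in $N$. Hence $NE_s^\circ\to G_s$ in law.

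For the moments, write $NE_s^\circ=4^\nu N^{1-\nu}W(k)^\circ$, where $\nu>3/2$. By Proposition 6(2), the contribution of $k_{<1}$ tends to $0$ in every $L^p$. Put $a=\max(2-\nu,0)<1/2$. Then $|h_{N,1}|\le CN^{\nu-2+a}w_a$ and $\|w_a\|_2^2\le CN^{1-2a}$. Lemma 5(3) gives $\kappa_m(W(k_{>1}))=O(N^{(\nu-1)m})$ for $m\ge2$. So every moment of $NE_s^\circ$ is bounded.

## 6. Positivity of the variance

Let $\Lambda(r)=1-2r+r^2/2$ be the second Laguerre polynomial, and put
$$T=\int\Lambda(|f(w)|^2)\,d\mu(w).$$
Then $\mathbb ET=0$.

**Proposition 7.** *We have $\operatorname{Var}T\le N/2$. For $x\ne y$, $\mathbb E[V(x)V(y)T]=H_N(u(x,y))$, where*
$$0\le H_N(u)\le Ce^{-u/4},\qquad\lim_{N\to\infty} H_N(u)=H(u):=\frac1{e^{u/2}+1}.$$

*Proof.* Fix $w$. For small real $\theta$, let $\mathbb E_\theta$ denote expectation with respect to the probability density
$$\frac1{1+\theta}\exp\frac{\theta|f(w)|^2}{1+\theta}=1+\theta(|f(w)|^2-1)+\theta^2\Lambda(|f(w)|^2)+\cdots.$$
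The series converges in $L^2$. So for $X\in L^2$, $\mathbb E[X\Lambda(|f(w)|^2)]$ is the coefficient of $\theta^2$ in $\mathbb E_\theta X$.

This change of measure multiplies the variance of $f(w)$ by $1+\theta$. It leaves the part of $f$ independent of $f(w)$ unchanged. Thus $f$ remains Gaussian, with covariance $K(x,y)+\theta K(x,w)K(w,y)$.

Put
$$q=|K(x,y)|^2,\quad a=|K(x,w)|^2,\quad b=|K(y,w)|^2,\quad\omega=K(y,x)K(x,w)K(w,y).$$
We have $\mathbb E_\theta\Lambda(|f(x)|^2)=\theta^2a^2$. Hence
$$\operatorname{Var}T=N\int_0^Nq(u)^2du=\frac{N^2}{2N+1}\le\frac N2 .$$

Next, by (2.4),
$$\mathbb E_\theta[V(x)V(y)]=\log(1+\theta a)\log(1+\theta b)+\operatorname{Li}_2\left(\frac{q+2\theta\operatorname{Re}\omega+\theta^2ab}{(1+\theta a)(1+\theta b)}\right).$$
The argument of $\operatorname{Li}_2$ is $q+q_1\theta+q_2\theta^2+O(\theta^3)$, where
$$q_1=2\operatorname{Re}\omega-q(a+b),\qquad q_2=ab-2(a+b)\operatorname{Re}\omega+q(a^2+ab+b^2).$$
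Therefore
$$\mathbb E\big[V(x)V(y)\Lambda(|f(w)|^2)\big]=ab+q_2\operatorname{Li}_2'(q)+\tfrac12q_1^2\operatorname{Li}_2''(q).\tag{6.1}$$

Write $\langle\cdot\rangle=(2N+1)\int\cdot\;d\sigma(w)$ and $m=\langle ab\rangle$. The kernel $(2N+1)K^2$ reproduces $\mathcal H_{2N}$, and this space contains $K(\cdot,x)^2$, $K(\cdot,y)^2$ and $K(\cdot,x)K(\cdot,y)$. Together with $|\omega|^2=qab$, this gives
$$\langle a^2\rangle=\langle b^2\rangle=1,\qquad\langle\omega a\rangle=\langle\omega b\rangle=q,\qquad\langle\omega^2\rangle=q^2,\qquad\langle|\omega|^2\rangle=qm.$$
It follows that
$$\langle q_2\rangle=m(1+q)-2q,$$
$$\langle q_1^2\rangle=(2q^2+2qm)-8q^2+q^2(2+2m)=2q\langle q_2\rangle .$$
Now integrate (6.1) and use $\operatorname{Li}_2'(q)+q\operatorname{Li}_2''(q)=1/(1-q)$. We obtain
$$H_N=\frac N{2N+1}\left(m+\frac{m(1+q)-2q}{1-q}\right)=\frac{2N}{2N+1}\cdot\frac{m-q}{1-q}.$$

By Cauchy–Schwarz, $m\le1$. Also $m\ge|\langle K(x,w)^2K(w,y)^2\rangle|=q$. Hence $0\le H_N\le m$. Since $u(x,w)+u(y,w)\ge u(x,y)/2$,
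$$m\le3\int e^{-u(x,w)-u(y,w)}d\mu(w)\le Ce^{-u(x,y)/4}.$$
Finally, for fixed $u$, rescaling as in the proof of Lemma 5(2) gives
$$m\to\frac2\pi\int_{\mathbb C}e^{-|z|^2-|z-\sqrt u|^2}d^2z=e^{-u/2}.$$
As $q\to e^{-u}$, the limit of $H_N$ is $(e^{-u/2}-e^{-u})/(1-e^{-u})=H(u)$. ∎

### End of the proof of (c)

Here $-1<\nu<3/2$. By (4.3), (5.2), Proposition 7 and dominated convergence,
$$\frac1N\operatorname{Cov}(W(k_{>\delta}),T)=\int_0^Nh_{N,\delta}H_N\,du\longrightarrow\int_0^\infty(L^2k_{>\delta})H\,du=\int_0^\infty k_{>\delta}\,L^2H\,du.$$
The integration by parts has no boundary terms, because $k_{>\delta}$ vanishes near $0$ and all derivatives of $H$ decay exponentially.

Apply Cauchy–Schwarz with $\operatorname{Var}T\le N/2$, and let $\delta\to0$. The function $k$ is integrable at $0$ and $L^2H$ is bounded, so (5.3) gives
$$\mathcal V\ge2\left(\int_0^\infty k\,L^2H\,du\right)^2.\tag{6.2}$$

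The function $M(\nu)=\int_0^\infty u^\nu L^2H\,du$ is analytic for $\operatorname{Re}\nu>-1$. For $\nu>2$, integration by parts gives
$$M(\nu)=\nu^2(\nu-1)^2\int_0^\infty\frac{u^{\nu-2}\,du}{e^{u/2}+1}=\nu(\nu-1)\,(2^{\nu-1}-2)\,\Gamma(\nu+1)\,\zeta(\nu-1).$$
By analytic continuation, the last expression equals $M(\nu)$ for all $\nu>-1$. Since $\zeta$ has no zero in $(-2,1)$, the only zeros of $M$ in $(-1,3/2)$ are $\nu=0$ and $\nu=1$. These correspond to $s=0$ and $s=-2$.

For $s\ne0,-2$, (6.2) gives $v_s\ge2\cdot4^{-s}M(-s/2)^2>0$, which is (1.2). For $s=0$, the integral in (6.2) equals $-M'(0)/2=1/16$, so $v_0\ge1/128$. This completes (c).

## 7. The range $s\ge2$

Put $\beta=s/4\ge1/2$ and $B=2(N^3/128)^\beta$. Then $E_s/B=\sum_{i<j}t_{ij}^{-\beta}$. For fixed $0<\varepsilon\le1$ and $N\geq 8$, write
$$E_s/B=U_\varepsilon+X_\varepsilon+F,$$
where
$$U_\varepsilon=\sum_{i<j}t_{ij}^{-\beta}\mathbf 1_{t_{ij}\le\varepsilon},\qquad X_\varepsilon=\tfrac12W(g),\qquad F=\tfrac12(8/N)^\beta W(k_{>1}),$$
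and $g(u)=t^{-\beta}\chi(u)\mathbf 1_{t>\varepsilon}$ with $t=Nu^2/8$.

By Proposition 6(1), $F^\circ$ is $O(N^{1/2-\beta})$ in every $L^p$. By Lemma 3, $\mathbb EU_\varepsilon^p\le C$ when $ps<4$. Also $\|g\|_\infty\le\varepsilon^{-\beta}$, and
$$\sqrt N\,J(g)\le CN^{-1/4}\int_\varepsilon^{N/2}t^{-\beta-1/4}dt .$$
The right side is $O(1)$ if $\beta=1/2$ and $o(1)$ if $\beta>1/2$. Thus Lemma 2 gives, for $m\ge2$,
$$\kappa_m(X_\varepsilon)=\int_\varepsilon^{\infty}t^{-\beta m}\chi\big(\sqrt{8t/N}\big)^m\lambda_N(t)\,dt+\begin{cases}O(1),&\beta=1/2,\\ o(1),&\beta>1/2.\end{cases}\tag{7.1}$$

### Proof of (d)

Take $\varepsilon=1$. By (3.2) and (7.1), $\kappa_2(X_1)=\log N+O(1)$, and $\kappa_m(X_1)=O(1)$ for $m\ge3$. So $X_1^\circ/\sqrt{\log N}\to\mathcal N(0,1)$ with all moments. The terms $U_1^\circ$ and $F^\circ$ are bounded in $L^p$ for $p<2$, so they vanish after division by $\sqrt{\log N}$. Since $B^2=N^3/32$, this proves (d) and its moment bounds.

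### Proof of (e)

Now $\beta>1/2$ and $B=B_N$. Let
$$Y_\varepsilon=\lim_{T\to\infty}\Big(\sum_{\varepsilon<\Gamma_j\le T}\Gamma_j^{-\beta}-\int_\varepsilon^Tt^{-\beta}dt\Big).$$
This compensated Poisson sum is the limit of an $L^2$-bounded martingale. Its jumps are bounded, so it has exponential moments. It is centred, and its $m$-th cumulant is $\int_\varepsilon^\infty t^{-\beta m}dt$ for $m\ge2$. By (3.2), (7.1) and $F^\circ\to0$, we get $(X_\varepsilon+F)^\circ\to Y_\varepsilon$ in law and with all moments.

We claim that
$$\mathbb E(X_\varepsilon+F)-\frac{A_N}B=\int_\varepsilon^\infty t^{-\beta}\lambda_N(t)\,dt-\frac{A_N}B\longrightarrow-\Phi(\varepsilon).\tag{7.2}$$
If $\beta>1$, then $A_N=0$. If $\beta<1$, the left side equals $-\int_0^\varepsilon t^{-\beta}\lambda_N\,dt$. In both cases (7.2) follows from (3.2) by dominated convergence.

If $\beta=1$, the integral in (7.2) equals $4\int_{\sqrt{8\varepsilon/N}}^Nu^{-2}\varrho_N(u)\,du$. Subtract $\frac12(1-1/N)^2u\mathbf 1_{u\le1}$ from $\varrho_N$ and integrate that term separately. By Lemma 1 and dominated convergence, the integral in (7.2) is
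$$\log\frac N8-\log\varepsilon+4c_0+o(1),\qquad c_0=\int_0^\infty u^{-2}\Big(\varrho(u)-\frac u2\mathbf 1_{u\le1}\Big)du.$$

To evaluate $c_0$, let $1<r<2$ and note that $\mathbb EE_{2r}=4^{-r}N^{1+r}\int_0^Nu^{-r}\varrho_N\,du$. Dominated convergence and (1.1) give
$$\int_0^\infty u^{-r}\varrho(u)\,du=r(r+1)\Gamma(1-r)\zeta(1-r).$$
Put $r=2-\theta$ and let $\theta\downarrow0$. The left side is $\frac1{2\theta}+c_0+o(1)$. The right side is
$$\frac1{2\theta}\Big(1-\frac{5\theta}6\Big)\big(1+(1-\gamma)\theta\big)\big(1-12\zeta'(-1)\theta\big)+O(\theta).$$
Hence $4c_0=\frac13-2\gamma-24\zeta'(-1)$. Since $B=N^3/64$ when $s=4$, this proves (7.2).

It follows that $X_\varepsilon+F-A_N/B\to Y_\varepsilon-\Phi(\varepsilon)$ in law and with all moments. By (3.2), $\mathbb P(U_\varepsilon\ne0)\le C\varepsilon$. Also $S_\beta=Y_\varepsilon-\Phi(\varepsilon)$ on the event $\{\Gamma_1>\varepsilon\}$, which has probability $e^{-\varepsilon}$. Letting $\varepsilon\to0$ proves that $(E_s-A_N)/B_N\to S_\beta$ in law. Taking $\varepsilon=1$ and using Lemma 3 bounds the $p$-th absolute moments for $ps<4$.

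This completes the proof of the Theorem. ∎
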